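\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{tm}{Theorem}
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\av}{\cA_v}
\newcommand{\avo}{\cA^1_v}
\newcommand{\lpm}{\ell^p_m}
\newcommand{\lqw}{\ell^q_w}
\newcommand{\inv}{^{-1}}

\begin{document}

\title{An Elementary Approach to the Finite Section Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"ochenig, Rzeszotnik, and Strohmer showed that the finite section method
for a positive definite matrix with off-diagonal decay converges in weighted
$\ell^p$-spaces, with an explicit rate. Their proof rests on noncommutative
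versions of Wiener's lemma. We give a short proof from first principles.
A direct estimate of the Neumann series shows that the inverses of all finite
sections are dominated entrywise by one matrix with the same decay.
Convergence and its rate follow at once, also for rectangular sections of
non-hermitian matrices. Two examples show that, for irregular weights, the
inverse-closedness required in the original theorem is not automatic.
\end{abstract}

\maketitle

\section{Introduction}

Consider a linear system $Ax=b$ whose equations and unknowns are indexed by
$\zd$. Let $P_n$ be the coordinate projection onto the cube
$C_n=\{-n,\dots,n\}^d$. The finite section method \cite{GF74,HRS01} replaces
the system by
\begin{equation}\label{fs}
A_nx_n=P_nb,\qquad A_n=P_nAP_n,\qquad x_n=P_nx_n .
\end{equation}
If $A$ is positive and invertible on $\ell^2$, then $x_n\to x$ in $\ell^2$.
The main result of Gr\"ochenig, Rzeszotnik, and Strohmer
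\cite[Theorems 11, 12, and 14]{GRS06} gives convergence in weighted spaces
$\lpm$, together with a rate, when $A$ belongs to one of four algebras
$\cA_s$, $\av$, $\avo$, $\cC_v$ of matrices with off-diagonal decay.

The difficulty is to bound $A_n\inv$ on $\lpm$ independently of $n$. In
\cite{GRS06} the sections are stacked into a block diagonal matrix, and one
then quotes that the algebra is inverse-closed, that is, contains the inverse
of each of its elements that is invertible on $\ell^2$. This fact is due to
Gohberg, Kaashoek, and Woerdeman \cite{GKW89}, Jaffard \cite{Jaf90}, Baskakov
\cite{Bas97}, Sj\"ostrand \cite{Sjo95}, and Gr\"ochenig and Leinert
\cite{GL06}. Its proofs use representation theory, localization and commutator
estimates, or comparisons of spectral radii in several algebras.
The stacking can be replaced by norm-controlled inversion
\cite{Bas97,Sun07,GK14}, but this is a stronger theorem, and it fails for
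$\cC_v$ with $v\equiv1$ \cite{Nik99}. For $\cC_v$ one can also treat a whole
family of matrices at once by means of operator-valued or graded versions of
Wiener's lemma; see \cite{KB25} and the recent paper \cite{Jau26}.

The proof below uses none of these results. Its tools are the Neumann series,
Schur's test, Fekete's lemma on submultiplicative sequences, and H\"older's
inequality. We obtain the following.

(a) A single matrix $G$ in the algebra satisfies $|A_n\inv|\le G$ entrywise
for all $n$. This includes $\cC_v$ with bounded or slowly growing weights,
where the argument of \cite{GRS06} does not apply.

(b) The convergence theorem and the error estimate of \cite{GRS06} both follow
from (a) and one identity.

(c) The same holds for the non-symmetric method of
\cite[Theorem 16]{GRS06}. It suffices to use rows from a cube whose radius
exceeds $n$ by a constant.

One hypothesis needs comment. The theorem in \cite{GRS06} is stated for
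inverse-closed algebras. For $\cA_s$ and $\cC_v$ we assume nothing of this kind.
For $\av$ and $\avo$ we use only a special case without cancellation, called
(P) below, and we verify it directly for the standard weights and for those of
\cite{GL06}. For arbitrary weights (P) must remain a hypothesis. Contrary to
\cite[Theorem 3(a),(b)]{GRS06}, the conditions on $v$ listed there do not imply
inverse-closedness, and the convergence theorem can then fail. Our proof covers
every case in which the algebra is inverse-closed.

Several ingredients are borrowed. Splitting off a trigonometric polynomial
and counting the support of its powers is the elementary proof of the scalar
Wiener lemma after Newman \cite{New75} and Hulanicki, as presented in
\cite{Gro10}. Lemma~\ref{band} shows that this argument survives for
noncommuting matrices if the remainder is expanded into single diagonals.
Lemma~\ref{schur} applies Brandenburg's trick \cite{Bra75} to an inequality of
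the type used by Barnes \cite{Bar87} and Sun \cite{Sun05}, and
Lemma~\ref{weights} is related to the comparison of weights in \cite{GL06}.
Entrywise envelopes for a Neumann series appear in \cite{RVV21}, for matrices
sufficiently close to the identity. The use of the residual in Section~4
follows \cite{GRS06}.

Section~2 introduces the algebras, Section~3 constructs $G$, and Section~4
deduces the main theorem. Section~5 treats non-hermitian matrices.
Section~6, which is not needed for the proofs, contains the two counterexamples.

\section{Banach Algebras of Matrices}

We write $|k|$ for the maximum norm on $\zd$. For matrices and sequences,
moduli, suprema, and inequalities are taken entrywise. Thus a
\emph{nonnegative} matrix has nonnegative entries, while \emph{positive} refers
to the operator on $\ell^2$. Put
\[
\|X\|_\infty=\sup_{k,l}|X_{kl}|,\qquad
\|X\|_S=\max\Big\{\sup_k\sum_l|X_{kl}|,\ \sup_l\sum_k|X_{kl}|\Big\}.
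\]
By Schur's test, the operator norm on $\ell^2$ satisfies
$\|X\|_\infty\le\|X\|_{op}\le\|X\|_S$.
For a function $u$ on $\zd$, let $u\circ X$ be the matrix with entries
$u(k-l)X_{kl}$.

\textbf{Weights.} Throughout, $v:\zd\to[1,\infty)$ is even, $v(0)=1$,
$v(k+l)\le v(k)v(l)$, and $v$ satisfies the Gelfand--Raikov--Shilov (GRS)
condition $v(nk)^{1/n}\to1$ for every $k$. Since $v(k)\le\prod_iv(k_ie_i)$,
it follows that
\begin{equation}\label{V}
V(n):=\max_{k\in C_n}v(k)\quad\text{satisfies}\quad V(n)^{1/n}\to1 .
\end{equation}

The algebras of \cite{GRS06} are the following.

1. The class $\av$ has the norm $\|v\circ X\|_\infty$. Here one requires
$v\inv\in\ell^1$ and $v\inv*v\inv\le Cv\inv$. The Jaffard class $\cA_s$ is the
case $v(k)=(1+|k|)^s$, $s>d$.

2. The class $\avo$ has the norm $\|v\circ X\|_S$. Here one requires
$v(k)\ge c(1+|k|)^\delta$ for some $c>0$ and $0<\delta\le1$.

3. The class $\cC_v$ has the norm $\sum_lv(l)\sup_k|X_{k,k-l}|$. We write $\cC$
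if $v\equiv1$.

Each class $\cA$ is a Banach space, closed under products and adjoints, whose
norm is submultiplicative (up to a constant for $\av$). It is \emph{solid}: if
$|Y|\le|X|$ and $X\in\cA$, then $Y\in\cA$ and $\|Y\|_\cA\le\|X\|_\cA$. Moreover,
$\av\subseteq\cC$ and $\|X\|_S\le\|X\|_\cC$.

For $\cA=\av$ or $\avo$ we consider the property
\begin{equation}\tag{P}
E\in\cA,\quad E\ge0,\quad\|E\|_S<1
\quad\Longrightarrow\quad\sum_{n\ge0}E^n\in\cA .
\end{equation}
Since the sum equals $(I-E)\inv$, every inverse-closed algebra has property (P).
For concrete weights it can be checked by hand.

\begin{lemma}\label{weights}
The algebras $\av$ and $\avo$ have property {\rm(P)} in each of the following
cases.

{\rm(a)} $v(k)=u(k)(1+|k|)^s$ with $u$ submultiplicative, where $s>d$ for $\av$
and $s>0$ for $\avo$. In particular, $\cA_s$ has property {\rm(P)}.

{\rm(b)} $v(k)=e^{\rho(\|k\|)}$ for some norm on $\mathbb R^d$ and a concave
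$\rho:[0,\infty)\to[0,\infty)$, where for $\av$ we also assume
$\sum_kv(2k)/v(k)^2<\infty$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} In case (b) set $u(k)=v(2k)/v(k)$ and $s=0$. In both cases
\begin{equation}\label{longest}
v(k_1+\dots+k_n)\le n^s\,v(k_1)u(k_2)\cdots u(k_n)
\end{equation}
whenever $k_1$ is a longest of the $k_i$ in the norm defining $v$. This is
clear in (a). In (b) it holds because $\rho$ is nondecreasing and
$\rho(T+t)-\rho(T)\le\rho(2t)-\rho(t)$ for $T\ge t$.

Furthermore, $u/v$ is summable in the case of $\av$, and tends to zero at
infinity in the case of $\avo$. Only the last claim in (b) needs a proof.
There $\rho$ is unbounded and $\rho(t)/t\to0$, and for every fixed $t_0$
concavity gives
\[
2\rho(t)-\rho(2t)\ge\frac{t\rho(t_0)-t_0\rho(t)}{t-t_0}
\longrightarrow\rho(t_0)\qquad(t\to\infty).
\]

\textbf{Step 2.} Let $E$ be as in (P). Let $u_N$ equal $1$ on $C_N$ and $u$
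elsewhere. By the decay of $u/v$ we can fix $N$ with $\|u_N\circ E\|_S<1$.
Given $k_1,\dots,k_n$, those that lie in $C_N$ have their sum in $C_{nN}$.
Applying \eqref{longest} to the others, we get
\[
v(k_1+\dots+k_n)\le n^sV(nN)\sum_{i=1}^nv(k_i)\prod_{j\ne i}u_N(k_j),
\]
and hence
\[
v\circ E^n\le n^sV(nN)\sum_{i=1}^n(u_N\circ E)^{i-1}(v\circ E)(u_N\circ E)^{n-i}.
\]
Multiplication by a matrix $Y$, on either side, increases $\|\cdot\|_\infty$
and $\|\cdot\|_S$ at most by the factor $\|Y\|_S$. Therefore
$\|E^n\|_\cA\le n^{s+1}V(nN)\|u_N\circ E\|_S^{n-1}\|E\|_\cA$, which is summable
by \eqref{V}.
\end{proof}

\begin{remark}
Part (b) contains all standard weights $e^{a\|k\|^\beta}(1+\|k\|)^s$, with
$a,s\ge0$ and $0<\beta<1$, for which the respective class is defined. Indeed,
$v(2k)/v(k)^2\le2^se^{-a(2-2^\beta)\|k\|^\beta}(1+\|k\|)^{-s}$.
\end{remark}

In Sections 3--5, \emph{$\cA$ denotes $\cC_v$, or one of $\av$, $\avo$ with
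property} (P). This includes $\cA_s$.

\section{A Common Majorant for the Finite Sections}

Fix a nonnegative $F\in\cA$ and $0<\theta<1$, and set
\[
\cF=\{B:\ |B|\le F,\ \|B\|_{op}\le\theta\},\qquad
M_j=\sup_{B\in\cF}|B^j|\quad(j\ge0).
\]
The definition gives
\begin{equation}\label{M}
M_j\le F^j,\qquad M_{i+j}\le M_iM_j,\qquad\|M_j\|_\infty\le\theta^j .
\end{equation}
We show that $M_j$ is eventually small in a much stronger norm.

\begin{lemma}\label{band}
If $F\in\cC_v$, then $\|M_j\|_{\cC_v}\to0$.
\end{lemma}

\begin{proof}
Let $\alpha(l)=\sup_kF_{k,k-l}$. Choose $N$ so large that
$\eta=\sum_{|l|>N}\alpha(l)v(l)$ satisfies $\theta+2\eta<1$.
Write $B\in\cF$ as $B=\sum_lB_{(l)}$, where $B_{(0)}$ is the part of $B$ in the
band $|k-k'|\le N$, $B_{(l)}$ is the part on the diagonal $k-k'=l$ for $|l|>N$,
and the remaining terms are zero. The operator norm of a single diagonal is the
supremum of the moduli of its entries. Thus $\|B_{(l)}\|_{op}\le\gamma(l)$, where
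\[
\gamma(0)=\theta+\eta,\qquad\gamma(l)=\alpha(l)\ \text{ for }|l|>N,\qquad
\gamma(l)=0\ \text{ otherwise}.
\]
Now expand $B^j=\sum B_{(l_1)}\cdots B_{(l_j)}$. The $(k,k')$-entry of such a
product has modulus at most $\gamma(l_1)\cdots\gamma(l_j)$, and it vanishes
unless $k-k'\in l_1+\dots+l_j+C_{jN}$. Hence
\[
(M_j)_{kk'}\le(\chi_{C_{jN}}*\gamma^{*j})(k-k').
\]
Since $\|\gamma\|_{\ell^1_v}=\theta+2\eta$, we conclude from \eqref{V} that
\[
\|M_j\|_{\cC_v}\le(2jN+1)^d\,V(jN)\,(\theta+2\eta)^j\to0 .\qedhere
\]
\end{proof}

The second lemma is needed only for the Schur class.

\begin{lemma}\label{schur}
If $F\in\avo$, then $\|M_j\|_S\to0$.
\end{lemma}

\begin{proof}
Let $\tau(k)=(1+|k|)^\delta$ and $a_j=\|\tau\circ M_j\|_S$. By \eqref{M}, the
$a_j$ are finite and $a_{i+j}\le a_ia_j$, so $R=\lim a_j^{1/j}$ exists. Fix
$t>1$ with $t^d\theta<1$. Use $\tau(k+l)\le\tau(k)+\tau(l)$, and then split
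each row and column of $M_j$ at distance $t^j$ from the diagonal. This gives
\[
a_{2j}\le\|\tau\circ M_j^2\|_S\le2a_j\|M_j\|_S
\le2a_j\big((3t^j)^d\theta^j+t^{-\delta j}a_j\big).
\]
Taking $j$-th roots yields $R^2\le R\max\{t^d\theta,\ t^{-\delta}R\}$. Since
$t^{-\delta}<1$, this forces $R\le t^d\theta<1$. Hence $\|M_j\|_S\le a_j\to0$.
\end{proof}

\begin{tm}[Common majorant]\label{major}
There is a $G\in\cA$ such that $|(I-B)\inv|\le G$ for all $B\in\cF$.
\end{tm}

\begin{proof}
By the Neumann series, $G=\sum_{j\ge0}M_j$ is a majorant. By \eqref{M}, for
every $K\ge1$,
\[
G\le(I+F+\dots+F^{K-1})\sum_{n\ge0}M_K^n ,\qquad M_K\in\cA .
\]
So it suffices to find $K$ for which the last series belongs to $\cA$. If
$\cA=\cC_v$, Lemma~\ref{band} gives a $K$ with $\|M_K\|_{\cC_v}<1$. Otherwise
there is a $K$ with $\|M_K\|_S<1$, by Lemma~\ref{band} with weight $1$ for
$\av\subseteq\cC$ and by Lemma~\ref{schur} for $\avo$. Then (P) applies.
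\end{proof}

As usual, $A_n\inv$ means the inverse on the range of $P_n$, extended by zero.

\begin{cor}\label{sections}
If $A\in\cA$ is positive and invertible on $\ell^2$, then there is a $G\in\cA$
with $|A\inv|\le G$ and $|A_n\inv|\le G$ for all $n$.
\end{cor}

\begin{proof}
Normalize $\|A\|_{op}=1$ and put $B=I-A$, so that $\|B\|_{op}\le\theta$ for some
$0<\theta<1$. With $F=|B|$, the family $\cF$ contains $B$ and all $P_nBP_n$.
Finally, $A\inv=(I-B)\inv$ and $A_n\inv=P_n(I-P_nBP_n)\inv P_n$.
\end{proof}

\begin{remark}\label{wiener}
If $A\in\cA$ is merely invertible on $\ell^2$, then
$A\inv=(A^*A)\inv A^*\in\cA$. So the argument also proves that $\cA_s$ and
$\cC_v$ are inverse-closed, and that (P) is equivalent to inverse-closedness
for $\av$ and $\avo$.
\end{remark}

\section{Convergence in $\lpm$ and Quantitative Estimates}

Let $1\le p,q\le\infty$, let $m,w$ be positive functions on $\zd$, and put
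$\|y\|_{\lpm}=\|my\|_p$. We say that $\cA$ \emph{acts on} $\lpm$ if every matrix
in $\cA$ is bounded on $\lpm$. By solidity all sums in a product $XYy$ with
$X,Y\in\cA$ and $y\in\lpm$ then converge absolutely. In particular, if
$A,A\inv\in\cA$, then $x=A\inv b$ is the unique solution of $Ax=b$ in $\lpm$.

Set $1/\kappa=\max\{1/q-1/p,0\}$ and
\[
\varphi(n)=\Big(\sum_{k\notin C_n}\frac{w(k)^\kappa}{m(k)^\kappa}\Big)^{1/\kappa},
\]
with a supremum if $\kappa=\infty$. H\"older's inequality, or the inclusion
$\ell^p\subseteq\ell^q$ if $p\le q$, gives
\begin{equation}\label{tail}
\|(I-P_n)y\|_{\lqw}\le\varphi(n)\|y\|_{\lpm}.
\end{equation}

\begin{tm}\label{main}
Let $\cA$ be $\cA_s$ or $\cC_v$, or let it be $\av$ or $\avo$ with property
{\rm(P)}. Assume that $\cA$ acts on $\lpm$, that $A\in\cA$ is positive and
invertible on $\ell^2$, and that $b\in\lpm$. Let $x=A\inv b$, and let $x_n$
solve \eqref{fs}.

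{\rm(a)} If $p<\infty$, then $x_n\to x$ in the norm of $\lpm$. If $p=\infty$,
then $x_n\to x$ entrywise and in the weak$^*$ topology.

{\rm(b)} If $\cA$ also acts on $\lqw\supseteq\lpm$, then
\[
\|x-x_n\|_{\lqw}\le\|A\inv\|_{\lqw\to\lqw}
\big(1+\|A\|_{\lpm\to\lpm}\|A_n\inv\|_{\lpm\to\lpm}\big)\,
\|b\|_{\lpm}\,\varphi(n),
\]
and $\sup_n\|A_n\inv\|_{\lpm\to\lpm}<\infty$.
\end{tm}

\begin{proof}
Take $G$ from Corollary~\ref{sections}. By \eqref{fs}, the residual
$y_n=b-AA_n\inv b$ vanishes on $C_n$. Therefore
\begin{equation}\label{res}
x-x_n=A\inv(I-P_n)y_n .
\end{equation}
Part (b) follows from \eqref{res}, \eqref{tail}, and $|A_n\inv|\le G$.

For (a), the sequence $h=|b|+|A|G|b|\in\lpm$ dominates every $|y_n|$, so
\[
|x-x_n|\le G(I-P_n)h .
\]
If $p<\infty$, the right-hand side tends to zero in $\lpm$. If $p=\infty$, it
is bounded by $Gh\in\ell^\infty_m$. By dominated convergence it tends to zero
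entrywise, and then also against every element of $\ell^1_{1/m}$.
\end{proof}

\begin{remark}
Parts (a) and (b) are Theorems 11 and 14 of \cite{GRS06}. Since
$v\inv*v\inv\le Cv\inv$, the algebra $\av$ acts on $\ell^\infty_v$. So for
$A\in\av$ and $b\in\ell^\infty_v$ we obtain their Theorem 12,
\[
\|x-x_n\|_2\le C\Big(\sum_{k\notin C_n}v(k)^{-2}\Big)^{1/2}.
\]
\end{remark}

\begin{remark}
We have made explicit two assumptions that are used in the proofs of
\cite{GRS06} but do not appear in each statement. Positivity excludes, for
example, the shift, whose sections are singular. Also, the algebra, and not only
$A$, has to act on $\lpm$. For instance, the tridiagonal matrix with rows
$(-\frac14,1,-\frac14)$ is bounded on $\lpm$ for $m(k)=4^{|k|}$, but $A\inv e_0$
is a multiple of $(2-\sqrt3)^{|k|}$ and does not belong to $\lpm$.
\end{remark}

\section{Non-Hermitian Matrices}

For a general invertible $A$, put $A_{r,n}=P_rAP_n$ and consider, as in
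\cite{GRS06}, the least squares equations
\begin{equation}\label{ls}
A_{r,n}^*A_{r,n}x_{r,n}=A_{r,n}^*b,\qquad x_{r,n}=P_nx_{r,n}.
\end{equation}
We choose $r$ so that $(I-P_r)AP_n$ is small compared with
$\|A\inv\|_{op}\inv$, as is done in \cite{Lin10}.

\begin{tm}
Assume that $\cA$ acts on $\lpm$, that $A\in\cA$ is invertible on $\ell^2$, and
that $b\in\lpm$. There is an $N$, depending only on $A$, such that \eqref{ls}
has a unique solution whenever $r\ge n+N$. As $n\to\infty$, these solutions
converge to $x=A\inv b$ in the sense of Theorem~\ref{main}{\rm(a)}. If $\cA$
also acts on $\lqw\supseteq\lpm$, then
$\|x-x_{r,n}\|_{\lqw}\le C\|b\|_{\lpm}\varphi(n)$ with $C$ independent of $r$,
$n$, and $b$.
\end{tm}

\begin{proof}
By Remark~\ref{wiener}, $A\inv\in\cA$ and $x\in\lpm$. Normalize $\|A\|_{op}=1$
and let $\sigma=\|A\inv\|_{op}\inv$. In each of our algebras, the part of $A$
outside the band $|k-l|\le N$ has $\|\cdot\|_S$-norm at most $\sigma/2$ for
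large $N$. For $r\ge n+N$ we then have $\|(I-P_r)AP_n\|_{op}\le\sigma/2$. So
the spectrum of $D=A_{r,n}^*A_{r,n}$ on the range of $P_n$ lies in
$[\sigma^2/4,1]$.

Apply Theorem~\ref{major} to the matrices $B=P_n-D$, with $F=I+|A^*||A|$ and
$\theta=1-\sigma^2/4$. It gives $|D\inv|\le G\in\cA$ for all such $r$ and $n$.
Since $x_{r,n}=D\inv A_{r,n}^*Ax$ and $P_nx=D\inv A_{r,n}^*AP_nx$, we get
\[
|x-x_{r,n}|=\big|(I-D\inv A_{r,n}^*A)(I-P_n)x\big|
\le(I+G|A^*||A|)(I-P_n)|x| .
\]
Convergence follows as in Theorem~\ref{main}, and the rate follows from
\eqref{tail}.
\end{proof}

\section{Two Examples with Irregular Weights}

We finally show that (P) cannot be omitted from Theorem~\ref{main}. In both
examples $d=1$, and $v$ satisfies all the conditions of Section~2 for the class
in question, which are those of \cite[Theorem 3]{GRS06}. We take $A=I-E$ with
$E\in\cA$ symmetric, nonnegative, and $\|E\|_S<1$. Thus $A$ is positive and
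invertible on $\ell^2$. For $b\ge0$, the $x_n$ increase entrywise to
$x=\sum_jE^jb$. It is therefore enough to find a space $\lpm$ on which $\cA$
acts and a nonnegative $b\in\lpm$ with $x\notin\lpm$.

\begin{example}[The class $\avo$]
Let $L_1=2$, and choose integers $L_i$, $i\ge2$, with
$L_i/i\ge\max\{L_{i-1},\log(1+iL_i)\}$. Define
\[
\log v(k)=\max\Big\{\log(1+|k|),\ \sup_{i\ge2}\min\{|k|/i,\,L_i\}\Big\}.
\]
As a supremum of subadditive functions, $\log v$ is subadditive. We have
$v(k)\ge1+|k|$, and the GRS condition holds because
$\log v(k)\le\log(1+|k|)+L_i+|k|/i$ for every $i$. On the pairwise disjoint
intervals $[L_i,iL_i]$, $i\ge2$, we have $v(k)=e^{k/i}$. In particular,
$v(iL_i)=v(L_i)^i$ and $v(L_i)\ge e^2$.

Let $E$ have the entry $2/v(L_i)$ at the positions $(jL_i,(j+1)L_i)$,
$1\le j<i$, and at their transposes, and zeros elsewhere. Then
$\|E\|_{\avo}\le4$ and $\|E\|_S\le4e^{-2}<1$. The algebra acts on $\ell^1_v$,
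and $b=\sum_{i\ge2}i^{-2}v(L_i)\inv e_{L_i}$ belongs to $\ell^1_v$. But
\[
v(iL_i)\,x(iL_i)\ge v(iL_i)\,(E^{i-1}b)(iL_i)\ge2^{i-1}i^{-2},
\]
so $x\notin\ell^1_v$.
\end{example}

\begin{example}[The class $\av$]
Let $L_1=10^4$, $L_{i+1}=3^{L_i}$, $\epsilon_i=L_i^{-1/2}$, and
\[
h_i(k)=\frac{L_i}{(L_i+|k|)^2},\qquad f_i(k)=e^{-\epsilon_i|k|}h_i(k),\qquad
f=\sum_{i\ge1}f_i .
\]
The numbers $\sigma_i=\sum_ke^{\epsilon_i|k|/2}f_i(k)$ satisfy
$\sigma_i\le L_i\inv(1+4/\epsilon_i)\le5\epsilon_i$. Hence
$\|f\|_1\le\sum_i\sigma_i<1/4$.

Since $\|h_i\|_1\le3$ and $h_i(l)\le4h_i(k)$ for $|l|\ge|k|/2$, we have
$f_i*f_i\le24f_i$. For $j<i$,
\[
f_i(k-l)\le e^{(\epsilon_i+2/L_i)|l|}f_i(k)\le e^{\epsilon_j|l|/2}f_i(k),
\]
so $f_j*f_i\le\sigma_jf_i$. Altogether $f*f\le25f$, and in particular
$f(k)f(l)\le25f(k+l)$. Therefore the weight given by $v(0)=1$ and
$v(k)=25/f(k)$ for $k\ne0$ is submultiplicative, $v\inv\in\ell^1$, and
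$v\inv*v\inv\le Cv\inv$. The GRS condition holds because $f\ge f_i$ for every
$i$ and $\epsilon_i\to0$.

Let $E_{kl}=4f(k-l)$ and $b=e_0\in\ell^\infty_v$. Then $x\ge4^if_i^{*i}$, so
\[
\sum_{k=0}^{iL_i}e^{\epsilon_ik}x(k)\ge\Big(4\sum_{k=0}^{L_i}h_i(k)\Big)^i\ge2^i .
\]
On the other hand,
\[
\sum_{k=0}^{iL_i}e^{\epsilon_ik}f(k)\le\sum_{j<i}\sigma_j+3
+(iL_i+1)e^{i\sqrt{L_i}}\sum_{j>i}L_j\inv\le5 .
\]
Thus $x/f$ is unbounded, that is, $x\notin\ell^\infty_v$.
\end{example}

These examples concern the wording of \cite[Theorem 3]{GRS06}. By
Lemma~\ref{weights}, they do not affect the standard weights or the results of
\cite{GL06}.

\end{document}
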